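\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\numberwithin{equation}{section}

\def\bpartial{{\bar\partial}}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\SM{\mathcal{SM}}
\def\R{\mathfrak R}
\def\B{\mathfrak B}
\def\tp{\mathrm{top}}

\DeclareMathOperator{\Ld}{Ld}

\begin{document}
\pagestyle{plain}

\title{Standard monomials and invariant theory for arc spaces without straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linshaw and Song constructed a standard monomial basis for the arc space of a determinantal variety, and deduced the first and second fundamental theorems for the arc space of the general linear group. We give a short, self-contained proof of these results in every characteristic. It determines the leading monomial of an arbitrary invariant by an estimate on orders of vanishing, and it uses no straightening relations.
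\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical invariant theory}
Let $K$ be an algebraically closed field of any characteristic. Let $G=GL_h(K)$ act on $W=K^{\oplus h}$ and on $V=W^{\oplus p}\oplus {W^*}^{\oplus q}$. A point of $V$ is a pair of matrices $(a,b)$ of sizes $p\times h$ and $q\times h$, and $g\in G$ sends it to $(ag^T,bg^{-1})$. The first fundamental theorem says that the entries of $ab^T$ generate $K[V]^G$. The second says that the minors of size $h+1$ generate the relations among them. Thus $V/\!\!/G$ is the determinantal variety $D_{h+1}$ cut out by these minors. In characteristic zero this goes back to Weyl \cite{W}, and the general case to de Concini and Procesi \cite{DCP}.

\subsection{Standard monomial theory}
The proof in \cite{DCP} rests on a basis of $K[D_{h+1}]$ made of certain products of minors, called standard monomials; see also \cite{H,LR}. One usually shows that they span by straightening, that is, by using quadratic relations to rewrite every other product.

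\subsection{Arc spaces}
The arc space $J_\infty(X)$ of an affine $K$-scheme $X$ is the scheme whose points over a $K$-algebra $A$ are the points of $X$ over $A[[t]]$; see \cite{EM}. To obtain its equations, replace each coordinate $x$ by a series $x(t)=\sum_{k\geq 0}x^{(k)}t^k$ in the equations of $X$ and take all coefficients. For a polynomial $f$ in the variables $x^{(0)}$, the coefficient of $t^k$ in $f(x(t))$ is the \emph{normalized derivative} $\bpartial^kf$. Over $\mathbb Z$ it equals $\frac1{k!}\partial^kf$, where $\partial$ is the derivation with $\partial x^{(k)}=(k+1)x^{(k+1)}$.

\subsection{Standard monomials for arc spaces}
Put
$$\R=\mathbb Z[x^{(k)}_{ij}\mid 1\leq i\leq p,\ 1\leq j\leq q,\ k\geq 0].$$
Let $\cJ$ be the set of all $\bpartial^kB$, where $k\geq0$ and $B$ is a minor of $(x^{(0)}_{ij})$. Let $\cJ_h$ be the subset where $B$ has size at most $h$. Write $\R[h+1]$ for the ideal generated by the $\bpartial^kB$ with $B$ of size $h+1$, and put $\R_h=\R/\R[h+1]$. Then $K[J_\infty(D_{h+1})]=\R_h\otimes K$. Linshaw and Song \cite{LS} defined standard monomials in the elements of $\cJ$ (see Definition \ref{def:standard}) and proved the three results below.

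\begin{thm}\label{thm:standard}
The standard monomials of $\cJ_h$ form a $\mathbb Z$-basis of $\R_h$, and hence a $K$-basis of $K[J_\infty(D_{h+1})]$.
\end{thm}

\subsection{Application in invariant theory}
The group $J_\infty(G)$ acts on the polynomial ring $K[J_\infty(V)]=K[a^{(k)}_{il},b^{(k)}_{jl}]$, and it fixes the elements
$$X^{(k)}_{ij}=\bpartial^k\sum_{l=1}^ha^{(0)}_{il}b^{(0)}_{jl},\qquad 1\leq i\leq p,\quad 1\leq j\leq q,\quad k\geq0.$$

\begin{thm}\label{thm:main}
Let $h\geq1$ and $p,q\geq0$.
\begin{enumerate}
\item The $X^{(k)}_{ij}$ generate the $K$-algebra $K[J_\infty(V)]^{J_\infty(G)}$.
\item The normalized derivatives, of all orders $k\geq 0$, of the minors of size $h+1$ of $(X^{(0)}_{ij})$ generate the ideal of relations among the $X^{(k)}_{ij}$.
\item The standard monomials of $\cJ_h$, evaluated at $x^{(k)}_{ij}=X^{(k)}_{ij}$, form a $K$-basis of $K[J_\infty(V)]^{J_\infty(G)}$.
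\end{enumerate}
\end{thm}

\begin{cor}\label{cor:quotient}
The natural map $K[J_\infty(V/\!\!/G)]\to K[J_\infty(V)]^{J_\infty(G)}$ is an isomorphism. In particular, $J_\infty(D_{h+1})$ is integral.
\end{cor}

The purpose of this paper is to prove these results more simply. Most of the work in \cite{LS}, namely Sections 5--7, goes into a straightening algorithm, which needs a family of relations among derivatives of minors and a long case analysis. A separate localization argument then identifies the invariants.

We replace both steps by one statement, Lemma \ref{lem:key}: \emph{the leading monomial of every nonzero invariant comes from a standard monomial}. It reduces to two short lemmas on polynomials in two columns of variables. It shows that the standard monomials span the invariant ring. Since $\R$ embeds in the invariant ring for $h=q$, it also shows that they span $\R$, and this gives the relations. The proofs of the two theorems use only elementary facts about polynomials and determinants.

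\subsection{Earlier work}
Over $\mathbb C$, the cases $\min(p,q)\leq h$ and $p=q=h+1$ of Corollary \ref{cor:quotient} were proved in \cite{LSS}. There are several related results in characteristic zero: bases and relations for semi-infinite flag varieties \cite{FM,M}, Howe duality for current groups \cite{FKM}, a first fundamental theorem for special orthogonal arcs \cite{N}, and the Hilbert series of the principal components of determinantal jet schemes \cite{XZ}. The only earlier proof of the full Theorems \ref{thm:standard} and \ref{thm:main} that we know is the one in \cite{LS}.

From \cite{LS} we take the definition of standard monomials, the row-by-row comparison of tableaux, and Lemma \ref{lem:leading}, which we reprove for a slightly different order. Subtracting leading terms from an invariant is the classical method for symmetric polynomials \cite{St}. Passing to an extreme weight component is the usual highest weight argument; compare \cite{FKM,N}. We number the coefficients of a vector of series as in \cite{SS}. The cyclic rule in Section \ref{sec:properties} resembles the one defining charge \cite{LaS}, and the induction in Section \ref{sec:proof}, by restricting and dividing, is modelled on Hodge's induction over Schubert varieties \cite{H}. Our contribution is the direct proof of Lemma \ref{lem:key}, and in particular the estimate in Lemma \ref{lem:unipotent}.

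\section{Standard monomials}\label{sec:standard}

Unless stated otherwise, $h,p,q\geq1$. If one of them is zero, then $\R_h=\mathbb Z$ and Theorem \ref{thm:standard} is trivial.

\subsection{Generators}
Let $u_1<\dots<u_s$ and $v_1<\dots<v_s$. We write
\begin{equation}\label{eqn:J}
J=\bpartial^k(u_s,\dots,u_1|v_1,\dots,v_s)\in\cJ
\end{equation}
for the coefficient of $t^k$ in $\det(x_{u_lv_m}(t))$, and call $s$ its \emph{size} and $k$ its \emph{weight}. By Laplace expansion, $\R[h+1]$ contains every $J$ of size greater than $h$.

A \emph{row} of size $s\geq 1$ is a list of positive integers
$$E=(\alpha_s,\dots,\alpha_1|\beta_1,\dots,\beta_s).$$
The entries of a row $E'$ are denoted by $\alpha'_l,\beta'_l$, and so on. Write $\alpha_l=k_lp+i_l$ and $\beta_l=k'_lq+j_l$ with $1\leq i_l\leq p$ and $1\leq j_l\leq q$. For $J$ as in \eqref{eqn:J}, let $\cE(J)$ be the finite, nonempty set of rows of size $s$ with
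$$\{i_1,\dots,i_s\}=\{u_1,\dots,u_s\},\quad \{j_1,\dots,j_s\}=\{v_1,\dots,v_s\},\quad \sum_l(k_l+k'_l)=k.$$
A row lies in some $\cE(J)$ exactly when the $\alpha_l$ are distinct modulo $p$ and the $\beta_l$ are distinct modulo $q$. In that case it determines $J$.

\subsection{Ordering}
For rows $E,E'$ of sizes $s,s'$, write $E\leq E'$ if $s'\leq s$ and
$$\alpha_l\leq\alpha'_l,\quad \beta_l\leq\beta'_l\qquad\text{for } 1\leq l\leq s'.$$
Rows of a fixed size also carry a total order $\prec$, the lexicographic order of the words $\alpha_s\cdots\alpha_1\beta_s\cdots\beta_1$. For rows of equal size, $E\leq E'$ implies $E\preceq E'$. The word ``largest'', applied to rows, always refers to $\prec$. Put
$$\cE(J)_{\geq E}=\{F\in\cE(J)\mid E\leq F\}.$$

\subsection{Standard monomials}
Let $E_0=(1,\dots,1|1,\dots,1)$, of size at least that of all other rows under discussion, so that $E_0\leq F$ is no condition on $F$.

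\begin{defn}\label{def:standard}
An ordered product $J_1\cdots J_n$ of elements of $\cJ$, with $n\geq0$, is \emph{standard} if there are rows $E_1,\dots,E_n$ such that $E_i$ is the largest element of $\cE(J_i)_{\geq E_{i-1}}$ for $1\leq i\leq n$. We call $E_1\leq\dots\leq E_n$ its \emph{tableau}.
\end{defn}

This is the definition in \cite[Section 2]{LS}, with the pairs $(i,k)$ used there encoded as $kp+i$ on the left of a row and as $kq+i$ on the right. The encoding preserves the order of pairs. A standard monomial and its tableau determine each other. We write $\SM(\cJ_h)$ for the set of standard monomials with all factors in $\cJ_h$.

\section{A canonical basis}

\subsection{A ring homomorphism}
Let
$$\B=\mathbb Z[a^{(k)}_{il},b^{(k)}_{jl}\mid 1\leq i\leq p,\ 1\leq j\leq q,\ 1\leq l\leq h,\ k\geq0],$$
so that $\B\otimes K=K[J_\infty(V)]$. Denote the columns of the matrices $a(t)$ and $b(t)$ by $a_1,\dots,a_h$ and $b_1,\dots,b_h$. Index the variables in each column by positive integers:
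$$a_l[kp+i]=a^{(k)}_{il},\qquad b_l[kq+j]=b^{(k)}_{jl}.$$
Then $(ta_l)[\gamma]=a_l[\gamma-p]$ and $(tb_l)[\gamma]=b_l[\gamma-q]$, where a variable of index $\leq0$ is read as zero.

By an \emph{invariant} we mean an element of $\B\otimes K$ fixed by $GL_h(K[[t]])$. An invariant is fixed by all permutations of the pairs $(a_l,b_l)$, and by the substitutions
\begin{align}
(a_l,b_l)&\mapsto(\phi a_l,\ \phi^{-1}b_l), && \phi\in K[[t]]^\times,\label{eqn:torus}\\
(a_m,b_l)&\mapsto(a_m-\phi a_l,\ b_l+\phi b_m), && \phi\in K[[t]],\ l\neq m.\label{eqn:elementary}
\end{align}

Define $Q_h:\R\to\B$ by $x(t)\mapsto a(t)b(t)^T$, that is, by $x^{(k)}_{ij}\mapsto X^{(k)}_{ij}$. Its values, viewed in $\B\otimes K$, are invariants. For $J$ as in \eqref{eqn:J}, the Cauchy--Binet formula shows that $Q_h(J)$ is the coefficient of $t^k$ in
\begin{equation}\label{eqn:CB}
\sum_{1\leq l_1<\dots<l_s\leq h}\det\big(a_{u_il_j}(t)\big)\,\det\big(b_{v_il_j}(t)\big).
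\end{equation}
The sum is empty for $s>h$, so $Q_h$ factors through $\R_h$.

\subsection{Double tableaux}
A monomial of $\B$ has \emph{shape} $\lambda=(\lambda_1,\dots,\lambda_h)$ if, for each $l$, it has degree $\lambda_l$ in the column $a_l$ and also in the column $b_l$. Let $f\neq0$ be an invariant. By \eqref{eqn:torus} with $\phi\in K^\times$, every monomial of $f$ has a shape. Among these shapes choose $\lambda$ so that the word $\lambda_h\cdots\lambda_1$ is lexicographically least, and let $f^{\tp}$ be the sum of the terms of $f$ of shape $\lambda$. The set of shapes occurring in $f$ is stable under permutations, so $\lambda$ is a partition: $\lambda_1\geq\dots\geq\lambda_h$. Since $\B\otimes K$ is a domain, $(f_1f_2)^{\tp}=f_1^{\tp}f_2^{\tp}$.

For a row $E$ of size $s\leq h$, put
$$M_E=\prod_{l=1}^sa_l[\alpha_l]\,b_l[\beta_l].$$
A monomial whose shape is a partition equals $M_{T_1}\cdots M_{T_n}$ for a unique chain of rows $T_1\leq\dots\leq T_n$, which we call its \emph{tableau}. Namely, $T_i$ lists the $i$-th smallest index, counted with multiplicity, from each column that contributes at least $i$ factors. The size of $T_i$ depends only on the shape.

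We order these monomials as follows. If two shapes differ, the monomial with the lexicographically smaller word $\lambda_h\cdots\lambda_1$ is the larger one. If the shapes agree, we compare the tableaux by $\prec$ at the first row where they differ. The \emph{leading monomial} $\Ld(f)$ is the largest monomial of $f^{\tp}$. It is also the largest of all monomials of $f$ whose shape is a partition.

\begin{lemma}\label{lem:leading}
Let $S=J_1\cdots J_n\in\SM(\cJ_h)$ have tableau $E_1\leq\dots\leq E_n$. Then $Q_h(S)$ has leading monomial $M_{E_1}\cdots M_{E_n}$, with coefficient $\pm1$.
\end{lemma}

\begin{proof}
The component $Q_h(J)^{\tp}$ comes from the term $(l_1,\dots,l_s)=(1,\dots,s)$ of \eqref{eqn:CB}. Expanding the two determinants gives $Q_h(J)^{\tp}=\sum_{F\in\cE(J)}\pm M_F$. Hence
$$Q_h(S)^{\tp}=\sum_{F_1\in\cE(J_1),\dots,F_n\in\cE(J_n)}\pm M_{F_1}\cdots M_{F_n}.$$
Take a term whose monomial is at least $M_{E_1}\cdots M_{E_n}$, and let $T_1\leq\dots\leq T_n$ be its tableau. It suffices to show that $F_i=T_i=E_i$ for all $i$.

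Assume this for the indices less than $i$. Then $E_i\preceq T_i$ and $E_{i-1}\leq T_i$. Also $M_{F_i}\cdots M_{F_n}=M_{T_i}\cdots M_{T_n}$, and $T_i$ lists the smallest indices in this monomial, so $T_i\leq F_i$. Thus $F_i\in\cE(J_i)_{\geq E_{i-1}}$, which gives $F_i\preceq E_i$. Altogether $E_i\preceq T_i\preceq F_i\preceq E_i$.
\end{proof}

The converse is the main step. Its proof occupies Sections \ref{sec:properties} and \ref{sec:proof}.

\begin{lemma}\label{lem:key}
For every invariant $f\neq0$, the tableau of $\Ld(f)$ is the tableau of an element of $\SM(\cJ_h)$.
\end{lemma}

\begin{thm}\label{thm:basis}
The elements $Q_h(S)$, for $S\in\SM(\cJ_h)$, form a $K$-basis of the ring of invariants. If $K=\mathbb C$, an invariant lying in $\B$ has integer coordinates in this basis.
\end{thm}

\begin{proof}
By Lemma \ref{lem:leading} these elements have distinct leading monomials, so they are independent. Let $f\neq0$ be an invariant, and let $c$ be the coefficient of $\Ld(f)$. By Lemmas \ref{lem:key} and \ref{lem:leading}, we can choose $S$ and a sign so that the invariant $f\pm c\,Q_h(S)$ is zero or has a smaller leading monomial. Repeat this step.

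To see that the process stops, give $a^{(k)}_{il}$ and $b^{(k)}_{jl}$ degree $k+1$. Each $Q_h(S)$ is homogeneous, so no step raises the degree, and there are only finitely many monomials of bounded degree. If $K=\mathbb C$ and $f\in\B$, then $c$ is an integer at every step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
We use Theorem \ref{thm:basis} over $\mathbb C$, first with $q$ in place of $h$. The map $Q_q$ is injective, because $a(t)b(t)^T$ becomes the generic matrix $a(t)$ when $b(t)$ is set equal to the identity matrix. Each element of $Q_q(\R)$ is an integer combination of the $Q_q(S)$, so $\SM(\cJ_q)$ spans $\R$ over $\mathbb Z$.

A standard monomial outside $\SM(\cJ_h)$ has a factor of size greater than $h$, so it vanishes in $\R_h$. Therefore $\SM(\cJ_h)$ spans $\R_h$. It is independent in $\R_h$, since its image under $Q_h$ is independent.
\end{proof}

\section{Application}

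\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p=0$ or $q=0$, the scalar matrices show that all invariants are constant, and the only standard monomial is the empty product. Otherwise, consider the homomorphism
$$Q_h^K:\R_h\otimes K\longrightarrow K[J_\infty(V)]^{J_\infty(G)},\qquad x^{(k)}_{ij}\mapsto X^{(k)}_{ij}.$$
By Theorems \ref{thm:standard} and \ref{thm:basis}, it carries the basis $\SM(\cJ_h)$ to a basis. This proves (3) and shows that $Q_h^K$ is bijective. Surjectivity is (1), and injectivity is (2).
\end{proof}

The $X^{(k)}_{ij}$ are invariant under $J_\infty(G)$ as a group scheme. So the proof also shows that the group scheme and its group of $K$-points have the same invariants.

\begin{proof}[Proof of Corollary \ref{cor:quotient}]
Under the classical identification $V/\!\!/G=D_{h+1}$, the map in question is $Q_h^K$. Its target is a subring of a polynomial ring, hence a domain.
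\end{proof}

\section{Some properties of standard monomials}\label{sec:properties}

We show that standardness can be checked on two columns at a time. Let $E\leq E'$ be rows, with $E'$ of size $s$. Say that $E'$ is \emph{tight over} $E$ if
\begin{itemize}
\item[(T1)] $\alpha'_m-rp\notin[\alpha_l,\alpha'_l]$ and $\beta'_m-rq\notin[\beta_l,\beta'_l]$ for all $1\leq l<m\leq s$ and all integers $r\geq0$;
\item[(T2)] $\beta'_l<\beta_l+q$ for all $1\leq l\leq s$.
\end{itemize}
Call a row \emph{increasing} if $\alpha_1\leq\alpha_2\leq\cdots$ and $\beta_1\leq\beta_2\leq\cdots$.

\begin{lemma}\label{lem:tight}
Suppose that $E$ is increasing and $E'$ is tight over $E$. Then $E'$ is increasing, and it is the largest element of $\cE(J)_{\geq E}$ for some $J\in\cJ$.
\end{lemma}

\begin{proof}
Let $l<m\leq s$. Since $\alpha'_m\geq\alpha_m\geq\alpha_l$, condition (T1) with $r=0$ gives $\alpha'_m>\alpha'_l$. So the condition holds for $r<0$ as well, and
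\begin{equation}\label{eqn:gap}
[\alpha_l,\alpha'_l]\ \text{ contains no integer congruent to $\alpha'_m$ modulo $p$.}
\end{equation}
The same applies to the $\beta$'s, modulo $q$. Thus $E'$ is increasing and lies in some $\cE(J)$.

Next, $E'$ is the only element of $\cE(J)$ that is tight over $E$. Indeed, let $l<s$. By \eqref{eqn:gap}, the interval $[\alpha_l,\alpha'_l]$ contains fewer than $p$ integers, and $\alpha'_l$ is the least integer $\geq\alpha_l$ congruent to one of $\alpha'_l,\dots,\alpha'_s$. These residue classes are the ones prescribed by $J$ and not used by $\alpha'_1,\dots,\alpha'_{l-1}$. So $E$ and $J$ determine $\alpha'_1,\dots,\alpha'_{s-1}$ in turn, and likewise $\beta'_1,\dots,\beta'_{s-1}$. The classes of $\alpha'_s$ and $\beta'_s$ are now known. Then (T2) determines $\beta'_s$, and the weight of $J$ determines $\alpha'_s$.

It remains to check that the largest element $E''$ of $\cE(J)_{\geq E}$ is tight over $E$. Suppose that $\alpha''_m-rp\in[\alpha_l,\alpha''_l]$ with $l<m$. Then $\alpha''_m-rp<\alpha''_l$, as the two residues differ. Replacing $(\alpha''_m,\alpha''_l)$ by $(\alpha''_l+rp,\ \alpha''_m-rp)$ gives a larger element of $\cE(J)_{\geq E}$, which is impossible. The same exchange works for the $\beta$'s. Finally, if $\beta''_l\geq\beta_l+q$, then replacing $(\alpha''_l,\beta''_l)$ by $(\alpha''_l+p,\ \beta''_l-q)$ gives a larger element of $\cE(J)_{\geq E}$. Hence $E''$ is tight, and $E''=E'$.
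\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:proof}

We will derive (T1) from \eqref{eqn:elementary}, and (T2) from \eqref{eqn:torus}.

\subsection{Polynomials in two columns}\label{sub:two}
For positive integers $\eta,\zeta$, let
$$P(\eta,\zeta)=K[y_\gamma,z_\delta\mid\gamma\geq\eta,\ \delta\geq\zeta].$$
In this ring we read $y_\gamma$ as zero for $\gamma<\eta$, and $z_\delta$ as zero for $\delta<\zeta$. If $\eta\leq\eta'$ and $\zeta\leq\zeta'$, setting the extra variables to zero gives a homomorphism $P(\eta,\zeta)\to P(\eta',\zeta')$, which we call \emph{restriction}.

In the next two lemmas, $\varphi\in P(\eta_0,\zeta_0)$ is nonzero, homogeneous of degree $d$ in $z$, and homogeneous of degree $e\geq d$ in $y$. Write each of its monomials as
$$z_{\zeta_1}\cdots z_{\zeta_d}\,y_{\eta_1}\cdots y_{\eta_e},\qquad \zeta_1\leq\dots\leq\zeta_d,\quad\eta_1\leq\dots\leq\eta_e.$$
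The \emph{leading} monomial is the one whose word $\zeta_1\eta_1\zeta_2\eta_2\cdots\zeta_d\eta_d\,\eta_{d+1}\cdots\eta_e$ is lexicographically largest. From now on $\zeta_i$ and $\eta_i$, for $i\geq1$, denote its indices. For $d\geq1$, maximality has two consequences.
\begin{itemize}
\item[(A)] Every monomial of $\varphi$ contains a variable $z_\delta$ with $\delta\leq\zeta_1$.
\item[(B)] The restriction of $\varphi$ to $P(\eta_1,\zeta_1)$ equals $z_{\zeta_1}y_{\eta_1}\varphi'$, where $\varphi'$ has leading monomial $z_{\zeta_2}\cdots z_{\zeta_d}\,y_{\eta_2}\cdots y_{\eta_e}$.
\end{itemize}
For (B), note that the monomials of $\varphi$ which survive are exactly those whose word begins with $\zeta_1\eta_1$.

We measure the order of vanishing along the subspace $z=y$. In any of the rings $P(\eta,\zeta)$, put $w_\gamma=z_\gamma-y_\gamma$, and let $I$ be the ideal generated by all the $w_\gamma$. For $\psi\neq0$, let $\nu(\psi)$ be the largest $N$ with $\psi\in I^N$. Restriction maps $I$ into $I$, so it does not decrease $\nu$. The ring $P(\eta,\zeta)$ is a polynomial ring in the elements
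$$w_\gamma\quad(\gamma\geq\min(\eta,\zeta)),\qquad\quad y_\gamma\quad(\gamma\geq\max(\eta,\zeta)),$$
and in these coordinates $\nu(\psi)$ is the lowest degree in $w$ of a term of $\psi$. Hence $\nu$ is additive on products. A nonzero variable $y_\gamma$ or $z_\gamma$ has $\nu=0$ if $\gamma\geq\max(\eta,\zeta)$, and $\nu=1$ otherwise.

\begin{lemma}\label{lem:unipotent}
If $\nu(\varphi)\geq d$, then $\zeta_i\notin[\eta_{i-1},\eta_i]$ for $1\leq i\leq d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being empty. Suppose that $\eta_0\leq\zeta_1\leq\eta_1$, and restrict $\varphi$ to $P(\zeta_1,\zeta_1)$. The leading monomial survives, so by (A) the result is $z_{\zeta_1}\psi$ with $\psi\neq0$. In this ring $\nu(z_{\zeta_1})=0$, so $\nu(\psi)\geq d$. But $\psi$ has degree $d-1$ in $z=y+w$, and hence degree at most $d-1$ in $w$. This contradiction proves the case $i=1$.

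In $P(\eta_1,\zeta_1)$ we have $\nu(z_{\zeta_1}y_{\eta_1})\leq1$, because one of the two factors has index $\max(\eta_1,\zeta_1)$. By (B), $\nu(\varphi')\geq d-1$. The induction hypothesis for $\varphi'\in P(\eta_1,\zeta_1)$ gives the cases $i\geq2$.
\end{proof}

\begin{lemma}\label{lem:torus}
Put $(ty)_\gamma=y_{\gamma-q}$ and $(tz)_\gamma=z_{\gamma-p}$. If
$$\varphi(cy+ty,\ z)=\varphi(y,\ cz+tz)\qquad\text{for all }c\in K^\times,$$
then $\eta_i<\eta_{i-1}+q$ for $1\leq i\leq d$.
\end{lemma}

\begin{proof}
Again we use induction on $d$, and assume $d\geq1$. Both sides are polynomial in $c$ and $K$ is infinite, so $\varphi(ty,z)=\varphi(y,tz)$. If $\eta_1\geq\eta_0+q$, the left side contains the monomial $z_{\zeta_1}\cdots z_{\zeta_d}\,y_{\eta_1-q}\cdots y_{\eta_e-q}$. But by (A), every monomial on the right contains some $z_\delta$ with $\delta\leq\zeta_1-p$. This contradiction proves the case $i=1$.

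The substitutions $y\mapsto cy+ty$ and $z\mapsto cz+tz$ raise no index, so they commute with restriction to $P(\eta_1,\zeta_1)$. In that ring each of them multiplies $z_{\zeta_1}y_{\eta_1}$ by $c$. Cancelling $c\,z_{\zeta_1}y_{\eta_1}$ shows that $\varphi'$ satisfies the hypothesis, and induction gives the cases $i\geq2$.
\end{proof}

\subsection{Reduction to two columns}
We now apply these lemmas to $f^{\tp}$.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $\Ld(f)$ have shape $\lambda$ and tableau $E_1\leq\dots\leq E_n$. Write $\alpha^i_l,\beta^i_l$ for the entries of $E_i$. They are defined for $i\leq\lambda_l$, and $\alpha^0_l=\beta^0_l=1$. Since $E_0$ is increasing, by Lemma \ref{lem:tight} and induction on $i$ it suffices to prove that each $E_i$ is tight over $E_{i-1}$.

Choose a pair of columns $(z,y)$ of the form $(a_m,a_l)$ or $(b_m,b_l)$ with $l<m$, or of the form $(a_l,b_l)$. Factor $\Ld(f)=MM'$, where $M$ involves only these two columns and $M'$ involves neither. Regard $f^{\tp}$ as a polynomial in the variables of the other columns, and let $\varphi(y,z)$ be the coefficient of $M'$. In each case the order $\prec$ reads the column $z$ before the column $y$. Therefore $M$ is the leading monomial of $\varphi$ in the sense of \S\ref{sub:two}. A substitution that involves only these two columns and fixes $f^{\tp}$ also fixes $\varphi$.

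\smallskip
\emph{Condition} (T1). Let $l<m$ and $r\geq0$. Let $\sigma$ be the substitution $a_m\mapsto a_m-t^ra_l$, and let $\tau$ be $b_l\mapsto b_l+t^rb_m$. By \eqref{eqn:elementary}, $\sigma\tau f=f$. Grade $\B\otimes K$ by the degrees $(\mu_1,\dots,\mu_h)$ in the columns $b_1,\dots,b_h$. Then $\sigma$ preserves the grading, while $\tau$ changes a monomial only by terms whose word $\mu_h\cdots\mu_1$ is lexicographically larger. Comparing the components of degree $\lambda$ gives $\sigma f^{\tp}=f^{\tp}$.

Take the pair $(a_m,a_l)$, and shift the indices of the second column by putting
$$z_\gamma=a_m[\gamma],\qquad y_\gamma=(t^ra_l)[\gamma]=a_l[\gamma-rp].$$
The shift does not change which monomial is leading. We have $\varphi\in P(1+rp,1)$, with $d=\lambda_m$, $e=\lambda_l$, $\zeta_i=\alpha^i_m$ and $\eta_i=\alpha^i_l+rp$, including for $i=0$. Since $\sigma$ fixes $\varphi$,
$$\varphi(y,z)=\varphi(y,z-y)\in I^d.$$
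Lemma \ref{lem:unipotent} now gives $\alpha^i_m-rp\notin[\alpha^{i-1}_l,\alpha^i_l]$ for $1\leq i\leq\lambda_m$. The family of substitutions \eqref{eqn:elementary} is symmetric in $a$ and $b$, so the same argument gives $\beta^i_m-rq\notin[\beta^{i-1}_l,\beta^i_l]$.

\smallskip
\emph{Condition} (T2). Take $z_\gamma=a_l[\gamma]$ and $y_\gamma=b_l[\gamma]$, so that $\varphi\in P(1,1)$, $d=e=\lambda_l$ and $\eta_i=\beta^i_l$. The substitution \eqref{eqn:torus} preserves shapes, so it fixes $f^{\tp}$ and hence $\varphi$. Thus $\varphi(\phi y,z)=\varphi(y,\phi z)$ for every $\phi\in K[[t]]^\times$. Taking $\phi=c+t$ with $c\in K^\times$, we obtain from Lemma \ref{lem:torus} that $\beta^i_l<\beta^{i-1}_l+q$ for $1\leq i\leq\lambda_l$.
\end{proof}

\end{document}
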